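# Lifting representations of symmetric groups through the whole Whitehead tower of BO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Spallone determined, by congruences on character values, when a real representation of $S_n$ lifts to the Pin or Spin group. We solve the corresponding problem for every connected cover $BO\langle d\rangle$, and write out the String and Fivebrane cases. We also show that almost every irreducible representation of $S_n$ lifts up to height $d\sim \frac{\sqrt6}{2\pi\log 2}\sqrt n\log n$ and no further.

## 1. Introduction

Let $V$ be a real representation of $S_n$ with character $\chi$. Say that $V$ *lifts to* $BO\langle d\rangle$ if its classifying map $BS_n\to BO$ lifts to the $(d-1)$-connected cover of $BO$. Only $d\equiv0,1,2,4 \pmod 8$ need be considered. The cases $d=2,4,8,9$ are orientability and the existence of Spin, String and Fivebrane structures.

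Write $D(\mu)=\chi(1)-\chi(g)$, where $\mu$ lists the lengths of the nontrivial cycles of $g$.

### Previous results

- Ganguly and Spallone [GS] settled $d=4$: $V$ is Spin if and only if $8\mid D(2)$ and $8\mid D(2^2)$. Their Pin criterion is this statement for $V\oplus\det V$. Using [GPS], they deduced that almost all irreducible representations are Spin.
- Bhalerao, Ganguly and Spallone [BGS] showed that every Stiefel–Whitney class of $V$ is polynomial in the character values at involutions. They determined the first nonzero class, and showed that each fixed $w_k$ vanishes for almost all irreducibles.
- For $n=2$ and all $d$, the answer is Adams's computation of $KO(\mathbb{RP}^{d-1})$ [Ad].

Stiefel–Whitney classes do not decide the lifting problem beyond $d=4$. I know of no earlier criterion for general $n$, even for $d=8$.

### New results

Fix a prime $p$. For $g\in S_n$ of $p$-power order put
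$$t_g=\prod_{c}\bigl(1+p\,z_1^{|c|/p}+p^2z_2^{|c|/p}+p^3z_3^{|c|/p}+\cdots\bigr),$$
where $c$ runs over the cycles of $g$ of length $|c|>1$. For a partition $\alpha$, let $\xi_\alpha(g)$ be the coefficient of $z_{\alpha_1}z_{\alpha_2}\cdots$ in $t_g$. Let $\Xi_p^k$ be the $\mathbb Z_p$-span of the functions $\xi_\alpha$ with $|\alpha|\ge k$. Define
$$\mathcal L_p(d)=\Xi_p^{\lceil d/(2p-2)\rceil}\quad(p\text{ odd}),$$
$$\mathcal L_2(8j+i)=\Xi_2^{4j+i}\quad(i=0,1,2),\qquad \mathcal L_2(8j+4)=2\,\Xi_2^{4j+2}+\Xi_2^{4j+3}.$$

**Theorem A.** *For all $n$ and all positive $d\equiv 0,1,2,4\pmod 8$, a real representation $V$ of $S_n$ lifts to $BO\langle d\rangle$ if and only if, for every prime $p$, the restriction of $\chi-\chi(1)$ to the elements of $p$-power order lies in $\mathcal L_p(d)$.*

**Corollary B.** *For each $d$, this criterion is a finite, computable list of congruences on the values of $\chi$ at permutations moving at most $d$ points. The list is independent of $n$, except that congruences involving cycle types absent from $S_n$ are omitted. In particular:*

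1. *$V$ is String if and only if*
$$16\mid D(2),\qquad D(2^2)\equiv4D(4)\pmod{32},\qquad16\mid D(2^3),\qquad 9\mid D(3).$$
2. *$V$ is Fivebrane if and only if*
$$32\mid D(2),\quad 64\mid D(2^2),\quad 32\mid D(2^3),\quad128\mid D(2^4),\quad 8\mid D(4),$$
$$27\mid D(3),\quad27\mid D(3^2),\quad25\mid D(5).$$

Here $2^3$ denotes three disjoint transpositions, and so on. For example, the regular representation of $S_n$ ($n\geq2$) is String exactly when $n\ge8$, and Fivebrane exactly when $n\ge10$.

Let $\kappa(V)$ be the supremum of the $d$ for which $V$ lifts to $BO\langle d\rangle$. Let $\nu_p$ be the $p$-adic valuation.

**Theorem C.** *Let $\lambda$ be a uniformly random partition of $n$, and $V_\lambda$ the corresponding irreducible representation. With probability tending to $1$, we have $\kappa(V_\lambda)=2\nu_2(\dim V_\lambda)+O(\log^2n)$. Moreover*
$$\frac{\kappa(V_\lambda)}{\sqrt n\,\log n}\longrightarrow\frac{\sqrt6}{2\pi\log2}\qquad\text{in probability.}$$

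A lift to $BO\langle d\rangle$ kills $w_1,\dots,w_{d-1}$, so Theorem C strengthens both density theorems quoted above. Theorem A also extends to $S_n\times S_{n'}$ (Remark 5.2). We do not extend the alternating group case of [GS].

The main step is to determine Atiyah's skeletal filtration [A1] on the representation ring of $S_n$. It turns out to be generated by induced Euler classes. Analogous generation theorems are known for Morava K-theory [HKR] and for Chow rings [T], and we follow their induction over wreath products. The obstruction argument in §3 uses sparseness of homotopy groups, an idea familiar from the work of Bousfield and Franke.

## 2. Preliminaries

Choose classifying spaces with finite skeleta. Then $V$ lifts to $BO\langle d\rangle$ if and only if $V-\dim V$ vanishes in $KO^0$ of the $(d-1)$-skeleton. This group is finitely generated, so vanishing can be tested after completing at each prime. Fix $p$ and put $q=2p-2$.

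For a finite group $G$, let $A(G)$ be the $\mathbb Z_p$-span of the complex characters restricted to elements of $p$-power order. By [A1], $KU_p^0(BG)=A(G)$ and $KU_p^1(BG)=0$. Induction corresponds to transfer. An element $x\in A(G)$ is a unit if and only if $x(1)$ is.

Let $L\to KU_p$ be the Adams summand and $R$ its connective cover; for $p=2$ these are $KU_2$ and $ku_2$. They are $E_\infty$ rings, compatibly with $KU_p$ [BR]. We have $\pi_*R=\mathbb Z_p[v]$ with $|v|=q$, and $L=R[v^{-1}]$.

Suppose $G$ has rational characters. The Adams operations indexed by $\mathbb Z_p^\times$ then fix $A(G)$. Hence $L^0(BG)=A(G)$, and $L^j(BG)=0$ for $q\nmid j$. Put
$$F^kA(G)=\operatorname{im}\bigl(v^k:R^{qk}(BG)\to L^0(BG)\bigr).$$
A class vanishes on the $(d-1)$-skeleton exactly when it lies in $F^{\lceil d/q\rceil}$. This filtration is multiplicative and is preserved by restriction and induction. The ideal $F^1$ is the augmentation ideal.

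If $H\le G$ has index prime to $p$, then $u=\operatorname{Ind}_H^G1$ is a unit, and
$$x=\operatorname{Ind}_H^G\operatorname{Res}^G_H(u^{-1}x).\tag{2.1}$$

For $x\in A(G)$, let $\mathcal P_a(x)\in A(G\wr S_a)$ be Atiyah's power operation [A2]. Its value at an element is the product of the values of $x$ at the cycle products. It agrees with the power operation of the $E_\infty$ structure, and it sends a Bott class to a Thom class [A2; BMMS, Ch. VIII]. Write $\mathcal P=\mathcal P_p$.

For a representation $W$, let $\lambda_{-1}W=\sum(-1)^i\Lambda^iW$. Its character is $\det(1-g\mid W)$. Let $e\in A(S_p)$ be $\lambda_{-1}$ of the $(p-1)$-dimensional standard representation. It takes the value $p$ on $p$-cycles and $0$ at the identity.

The cohomology $H^*(S_p;\mathbb Z_p)$ is $\mathbb Z/p$ in positive degrees divisible by $q$, and zero in other positive degrees. So the Atiyah–Hirzebruch spectral sequence collapses, and $F^jA(S_p)=\mathbb Z_pe^j$ for $j\ge1$. We also use that $H^*(S_p;\mathbb Z_p(\mathrm{sgn}))$ is concentrated in degrees $\equiv p-1\pmod q$.

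## 3. The filtration for iterated wreath products

Let $\mathcal W$ be the class of permutation groups obtained from $S_1$ by direct products and by $G\mapsto G\wr S_p$. These groups have rational characters. Every $S_n$ has a subgroup in $\mathcal W$ of index prime to $p$.

**Proposition 3.1.** *Let $G,G'\in\mathcal W$ and $k\geq 0$.*

*(a) $F^kA(G\times G')=\sum_{i+j=k}F^iA(G)\otimes F^jA(G')$.*

*(b) $F^kA(G\wr S_p)$ is spanned by the classes*
$$\operatorname{Ind}_{G^p}^{G\wr S_p}(x_1\otimes\cdots\otimes x_p)\quad\bigl(x_i\in F^{k_i},\ \textstyle\sum k_i\ge k\bigr),$$
$$\mathcal P(x)e^j\quad(x\in F^i,\ j\geq 0,\ pi+j\ge k).$$

*(c) If a class in $R^{qk}(BG)$ has image in $H^{qk}(BG;\mathbb Z_p)$ divisible by $p$, then its image in $A(G)$ lies in $pF^k+F^{k+1}$.*

The classes listed in (a) and (b) lie in $F^k$, by multiplicativity and the connectivity of extended powers. To show that they span, we replace $R\wedge BG_+$ at each stage by a simpler module.

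In this section, modules are bounded-below $R$-modules with finitely many cells in each dimension, and smash products are over $R$. Put
$$R^j(Y)=[Y,\Sigma^jR]_R,\qquad H^j(Y)=[Y,\Sigma^jR/v]_R,\qquad L^j(Y)=[Y,\Sigma^jL]_R.$$
Let $A(Y)=L^0(Y)$, filtered by the images $F^k$ of $R^{qk}(Y)$. Since $Y$ is bounded below, $A(Y)=R^{qk}(Y)$ for $k\ll0$.

The groups $[Y,\Sigma^jR/v^i]_R$ are finitely generated over $\mathbb Z_p$, so their $\lim^1$ vanishes. Hence $R^*(Y)$ is $v$-adically complete and separated in each degree.

Call a module *free* if it is a wedge of modules $\Sigma^{qk}R$. By the finiteness assumption, such a wedge is also the product. Call $Y$ *pure* if $H^j(Y)=0$ whenever $q\nmid j$.

**Lemma 3.2.** *Let $Y$ be pure.*

*(a) $R^j(Y)=0$ for $q\nmid j$, multiplication by $v$ is injective on $R^*(Y)$, and $R^*(Y)/v=H^*(Y)$.*

*(b) If $H^*(Y)$ is torsion-free, then $Y$ is free. In particular, retracts of free modules are free.*

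*(c) There is a fibre sequence $\Sigma^{-1}Q'\to Y\to Q$ with $Q,Q'$ free and $R^*(Q)\to R^*(Y)$ onto.*

*Proof.* Use the exact sequence
$$H^{j-1}(Y)\to R^{j+q}(Y)\xrightarrow{v}R^j(Y)\to H^j(Y)\to R^{j+q+1}(Y).$$
If $q\nmid j$, every element of $R^j(Y)$ is infinitely $v$-divisible, hence zero. This gives (a).

Lift a minimal generating set of $H^*(Y)$ to $R^*(Y)$. This gives a map $Y\to Q$ to a free module which is onto on $H^*$, and hence on $R^*$ by completeness. In case (b) it is an isomorphism on $H^*$, so it is an equivalence. In general its cofibre is pure with torsion-free $H^*$, so it is free by (b). ∎

**Lemma 3.3.** *Let $Z=Z_m\to\cdots\to Z_1\to Z_0=Q$ be a tower with $Q$ free. Suppose the fibre of $Z_i\to Z_{i-1}$ is $\Sigma^{-s_i}Q_i$, where $Q_i$ is free, $1\le s_i\le q$, and $s_i<q$ for $i<m$. Suppose $A(Q)\to A(Z)$ is onto.*

*Then $F^kA(Z)$ is the image of $R^{qk}(Q)$. Moreover, there is a pure module $Y$ with a map $Y\to Z$ inducing an isomorphism of filtered groups $A(Z)\cong A(Y)$.*

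*Proof.* Let $N=\ker(R^*(Q)\to L^*(Z))$. It is $v$-adically closed, and $vx\in N$ implies $x\in N$. So $N/vN$ embeds in $H^*(Q)$ and is $\mathbb Z_p$-free.

Lifting a basis of $N/vN$ to $N$ gives a map $Q\to Q'$ to a free module. It is injective on $H^*$, and by completeness $R^*(Q')$ has image $N$. Its fibre $Y$ is therefore pure, with $R^*(Y)=R^*(Q)/N$.

We lift $Y\to Q$ up the tower. The obstruction to lifting from $Z_{i-1}$ to $Z_i$ lies in $[Y,\Sigma^{1-s_i}Q_i]_R$. This is a product of groups $R^{qk+1-s_i}(Y)$, so it vanishes unless $s_i=1$.

If $s_i=1$, each component of the obstruction is the pullback of a class $c\in R^{qk}(Z_{i-1})$ that vanishes on $Z$. For $h<m$ we have $R^{qk}(\Sigma^{-s_h}Q_h)=0$, so $R^{qk}(Q)\to R^{qk}(Z_{i-1})$ is onto. Thus $c$ comes from an element of $N$, and its pullback to $Y$ is zero. So the lift $Y\to Z$ exists.

The maps from $A(Q)$ to $A(Z)$ and to $A(Y)$ are onto and have the same kernel. Hence $A(Z)\cong A(Y)$. Finally,
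$$\operatorname{im}R^{qk}(Q)\subseteq F^kA(Z)\subseteq F^kA(Y)=\operatorname{im}R^{qk}(Q).\qquad∎$$

*Proof of Proposition 3.1.* A *model* for $G$ is a pure module $Y$ with a map $Y\to R\wedge BG_+$ inducing an isomorphism of filtered groups $A(G)\cong A(Y)$. For a model, Lemma 3.2(a) gives $R^{qk}(Y)=F^kA(G)$ and $H^{qk}(Y)=F^k/F^{k+1}$. So (c) follows by pulling back to a model.

We construct models inductively, proving (a) and (b) along the way. The trivial group has the model $R$.

A model induces an isomorphism on all of $L^*$, since both sides vanish in degrees not divisible by $q$. Smash products and homotopy orbits preserve $L^*$-isomorphisms.

Let $Y$ be a model for $G$, and take $\Sigma^{-1}Q'\to Y\to Q=\bigvee_i\Sigma^{qk_i}R$ as in Lemma 3.2. Here $k_i\ge0$, and the components of $Y\to Q$ give classes $x_i\in F^{k_i}A(G)$.

The infinite sums that occur below cause no difficulty. Each group $A(G)$ is finitely generated over $\mathbb Z_p$ and $\bigcap_k F^k=0$, so the sums converge $p$-adically and all submodules are closed.

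*Products.* Let $\bar Y\to\bar Q$ be the corresponding data for $G'$, and put $Z=Y\wedge\bar Y$. Then $A(Z)=A(G\times G')=A(G)\otimes A(G')$, so $A(Q\wedge\bar Q)\to A(Z)$ is onto. The map $Z\to Q\wedge\bar Q$ is a two-step tower with $s_1=1$ and $s_2=2$. Lemma 3.3 gives (a) and a model for $G\times G'$.

*Wreath products.* Write $D_aM=(M^{\wedge a})_{hS_a}$ and put $Z=D_pY$. Then $A(Z)=A(G\wr S_p)$. The standard filtration of an extended power makes $Z\to D_pQ$ a tower with successive fibres
$$D_s(\Sigma^{-1}Q')\wedge D_{p-s}Q,\qquad s=1,\dots,p.$$
For $s<p$, the group $S_s\times S_{p-s}$ has order prime to $p$. So this fibre is a retract of $(\Sigma^{-1}Q')^{\wedge s}\wedge Q^{\wedge(p-s)}$, and has the form $\Sigma^{-s}(\text{free})$.

Next expand $D_pQ$ and $D_p(\Sigma^{-1}Q')$ over the wedge summands of $Q$ and $Q'$. The mixed terms are again retracts of smash products. The other terms are $D_p(\Sigma^aR)$, with $a\equiv0$ or $a\equiv -1\pmod q$ respectively, and
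$$H^j(D_p\Sigma^aR)=H^{j-pa}(S_p;\mathbb Z_p(\mathrm{sgn}^a)).$$
By §2, this is concentrated in degrees $j\equiv0$ or $j\equiv-1\pmod q$ respectively. Therefore $D_pQ$ is pure, and
$$D_p(\Sigma^{-1}Q')=\Sigma^{-1}(\text{pure})\vee\Sigma^{-p}(\text{free}).$$

Apply Lemma 3.2(c) to these two pure modules. We obtain a tower from $Z$ to a free module $Q''$, with $R^*(Q'')\to R^*(D_pQ)$ onto. For $p=2$ its shifts $s_i$ are $1,1,1,2$, in that order. For odd $p$ they all lie between $1$ and $p<q$. So the conditions on the $s_i$ in Lemma 3.3 hold.

By Clifford theory for $G\wr C_p$ and (2.1), the group $A(G\wr S_p)$ is spanned by classes induced from $G^p$ and classes $\mathcal P(x)u$ with $u\in A(S_p)$. All of these extend to $D_pQ$, because $A(Q)\to A(Y)$ is onto. So Lemma 3.3 applies, and $F^kA(Z)$ is the image of $R^{qk}(D_pQ)$.

We compute this image one summand at a time.

- A mixed summand is $\Sigma^{q(k_{i_1}+\cdots+k_{i_p})}R$. Its generator maps to a unit multiple of $\operatorname{Ind}(x_{i_1}\otimes\cdots\otimes x_{i_p})$.
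- The summand $D_p(\Sigma^{qk_i}R)$ is $R$ smashed with the Thom space of a complex bundle of real rank $pqk_i$ over $BS_p$. Its Thom class maps to $\mathcal P(x_i)$. By the Thom isomorphism, it contributes $\mathcal P(x_i)F^{k-pk_i}A(S_p)$.

So $F^kA(Z)$ is spanned by classes listed in (b). Those classes lie in $F^kA(G\wr S_p)$, which maps into $F^kA(Z)$. The two filtrations therefore agree. This proves (b), and Lemma 3.3 supplies a model. ∎

By (2.1), part (c) also holds for $S_n$.

## 4. The filtration for symmetric groups

**Theorem 4.1.** *We have $F^kA(S_n)=\Xi_p^k$. Each nonzero $\xi_\alpha$ is induced from $\lambda_{-1}W$, for a real representation $W$ of a subgroup with $\dim W=(p-1)|\alpha|$.*

Give $\Lambda=\bigoplus_nA(S_n)$ the induction product. The Frobenius characteristic map embeds it in $\mathbb Q_p[P_0,P_1,\dots]$. Here $P_r$ is the power sum of degree $p^r$, and the other power sums are set to zero. Let $h_m$ be the trivial character of $S_m$, so that
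$$\sum_mh_mz^m=\exp\sum_rP_rz^{p^r}/p^r.$$

Let $\phi$ be the $\mathbb Z_p$-algebra map $P_r\mapsto P_{r+1}$. For $x$ of positive degree, the plethysm $f[x]\in\Lambda$ is obtained by substituting $\phi^rx$ for $P_r$ in $f$. For $G\le S_m$, $x\in A(G)$ and $u\in A(S_a)$, we have
$$\operatorname{Ind}_{G\wr S_a}^{S_{ma}}\bigl(\mathcal P_a(x)u\bigr)=u[\operatorname{Ind}_G^{S_m}x].\tag{4.1}$$
See [M, I.8 and Appendix A to Ch. I]. These facts extend from characters to $\mathbb Z_p$-combinations by polynomiality and continuity.

Put $y_0=P_0$, and $y_j=p^{j-1}P_1$ for $j\ge1$. For $j\geq1$, $y_j$ is the class $e^j\in A(S_p)$. Let $\Gamma^k\subseteq\Lambda$ be the span of the products
$$f_1[y_{j_1}]\cdots f_s[y_{j_s}],\qquad f_i\in\Lambda\text{ homogeneous},\quad \sum_i j_i\deg f_i\ge k.$$
Clearly $\Gamma^k\Gamma^l\subseteq\Gamma^{k+l}$.

**Lemma 4.2.** *Let $x\in\Gamma^k$ be homogeneous of positive degree.*

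*(a) If $f\in\Lambda$ has degree $m$, then $f[x]\in\Gamma^{mk}$.*

*(b) For $i\ge0$, we have $p^i\phi(x)\in\Gamma^{pk+i+1}$.*

*Proof.* (a) Both $f[x+x']$ and $f[xx']$ are sums of terms $f'[x]f''[x']$ with $f',f''\in\Lambda$. In the first case $\deg f'+\deg f''=m$, and in the second $\deg f'=\deg f''=m$. Scalars can be absorbed into the $f_i$. This reduces us to $x=f'[y_j]$, where $f[x]=(f[f'])[y_j]$.

(b) First take $x=y_j$. For $j=0$ we have $p^i\phi(y_0)=y_{i+1}$. For $j\ge1$, note that $\delta=(P_1-P_0^p)/p$ lies in $\Lambda$, and
$$\phi(y_j)=\delta[y_{j+1}]+y_{j+1}^{p-1}y_j\in\Gamma^{pj+1}.$$
Hence $p^i\phi(y_j)=\phi(y_{j+i})\in\Gamma^{pj+i+1}$.

Next take $x=f[y_j]$ with $\deg f=m\geq1$. By (a), $\phi(x)=f[\phi y_j]\in\Gamma^{m(pj+1)}$. This settles $i<m$.

Suppose $i\ge m$. Since $\nu_p(m!)\le m-1$, the element $p^{m-1}f$ is a $\mathbb Z_p$-combination of monomials in the $P_r$. So $p^i\phi(x)$ is a combination of products
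$$P_{r_1}[p^{i-m+1}\phi y_j]\,P_{r_2}[\phi y_j]\cdots,\qquad \textstyle\sum_a p^{r_a}=m.$$
By (a) and the first case, these lie in $\Gamma^{m(pj+1)+i-m+1}=\Gamma^{pjm+i+1}$.

For a product of such elements $x$, attach $p^i$ to one factor. ∎

*Proof of Theorem 4.1.* Setting $z_0=1$, we have
$$\prod_{j\ge0}\sum_mh_m[y_j]z_j^m=\exp\Bigl(P_0+\sum_{r\ge1}\frac{P_r}{p^r}\Bigl(1+\sum_{j\ge1}p^jz_j^{p^{r-1}}\Bigr)\Bigr).$$
The right side is the characteristic of the class function $g\mapsto t_g$. So if $\alpha$ has $m_j$ parts equal to $j$, then
$$\xi_\alpha=h_{n-p\sum m_j}\prod_{j\ge1}h_{m_j}[y_j].\tag{4.2}$$

*The inclusion $\Xi_p^k\subseteq F^k$.* Let $U$ be the natural representation of $S_p\wr S_m$ on $(\mathbb R^{p-1})^m$. Then $\lambda_{-1}(U^{\oplus j})=\mathcal P_m(e^j)$, which induces to $h_m[y_j]$ by (4.1). With (4.2), this proves the second assertion. The class $\lambda_{-1}(W\otimes\mathbb C)$ is pulled back from the Thom space of a bundle of real rank $q|\alpha|$. Hence $\xi_\alpha\in F^{|\alpha|}$.

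*The inclusion $F^k\subseteq\Gamma^k$.* We claim that $\operatorname{Ind}F^kA(G)\subseteq\Gamma^k$ for all $G\in\mathcal W$. This is clear for $S_1$. The generators in Proposition 3.1 induce to products, to elements $h_p[x]$, or to elements $y_j[x]=p^{j-1}\phi(x)$ with $j\geq 1$. So the claim follows inductively from Lemma 4.2. Now apply (2.1).

*The inclusion $\Gamma^k\subseteq\Xi_p^k$ in degree $n$.* For $i\ge1$, Lemma 4.2(b) gives $y_i[y_j]\in\Gamma^{pj+1}$, while $y_0[y_j]=y_j$. By Lemma 4.2(a), every $x\in\Gamma^1$ of degree $m$ therefore satisfies $x[y_j]\in\Gamma^{jm+1}$.

If $f\in A(S_m)$ has value $c$ at the identity, then $f-ch_m\in F^1\subseteq\Gamma^1$. Hence
$$f[y_j]\equiv c\,h_m[y_j]\pmod{\Gamma^{jm+1}}.$$
In a generator of $\Gamma^k$, collect the factors with equal $j$, and apply this congruence and (4.2). In degree $n$ we get $\Gamma^k\subseteq\Xi_p^k+\Gamma^{k+1}$. Iterating gives $\Gamma^k\subseteq\Xi_p^k+\Gamma^K$ for all $K$.

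In degree $n$, each generator of $\Gamma^K$ has a factor $f[y_j]$ with $\deg f>0$ and $j\ge K/n$. So $\Gamma^K\to0$ $p$-adically in that degree. Since $\Xi_p^k$ is closed, the inclusion follows. ∎

## 5. Real K-theory and the proof of Theorem A

**Lemma 5.1.** *Let $W$ be a real representation of a finite group $H$, of dimension $4j+i$ with $0\le i\le3$. Then $\lambda_{-1}W$ has skeletal filtration at least $8j+i$ in $KO_2^0(BH)$. If $i=3$, it has filtration at least $8j+4$.*

*Proof.* By transfer we may assume that $H$ is a $2$-group. Its real irreducible representations then have $2$-power dimension. So $W=W_0\oplus W_1$, with dimensions $4j$ and $i$. By multiplicativity it suffices to treat the two summands separately.

For $W_1$, we need the rank of $\lambda_{-1}W_1$ to vanish if $i\ge1$, its $w_1$ if $i\ge2$, and its $w_2$ if $i=3$. These can be checked on the diagonal subgroup of $O(i)$. There $\lambda_{-1}W_1$ is a product of $i$ classes of rank zero, so they do vanish.

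For $W_0$, assume $j\geq 1$ and work with the standard representation of $O(4j)$. Put $W'=W_0\otimes\det W_0$. Then $w_1(W')=w_1(W_0)$ and $w_2(W')=w_2(W_0)+w_1(W_0)^2$. Hence $W_0\oplus W'$ lifts to $\mathrm{Spin}(8j)$.

Let $\Delta=\Delta^+-\Delta^-$ be the difference of the real half-spin representations, pulled back to $O(4j)$. Its character satisfies
$$\Delta(g)^2=\det(1-g)\det\bigl(1-(\det g)g\bigr).$$
On the connected group $SO(4j)$, analyticity gives $\Delta(g)=\pm\det(1-g)$ with a constant sign. On the other component both functions vanish, because $g$ has eigenvalue $1$. Thus $\lambda_{-1}W_0=\pm\Delta$. This is the restriction of the $KO$ Thom class of a Spin bundle of rank $8j$ [ABS], so it has filtration at least $8j$.

The last assertion follows from $\pi_{8j+3}KO=0$. ∎

*Proof of Theorem A.* Put $x=V-\dim V$. For odd $p$, complexification makes $KO_p$ a retract of $KU_p$. So the condition at $p$ is $x\in F^{\lceil d/q\rceil}$, and Theorem 4.1 applies.

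Let $p=2$. All representations of $S_n$ are real. By transfer from a Sylow subgroup, the class of a character in $KO_2^0(BS_n)$ depends only on its image in $A(S_n)$.

*Sufficiency.* By Theorem 4.1 and Lemma 5.1, the classes in $\Xi_2^{4j+i}$ have real filtration at least $8j+i$ for $i\le2$, and at least $8j+4$ for $i=3$. If $y\in\Xi_2^{4j+2}$, then $2y$ is the realification of a complex class of filtration at least $8j+4$. So $\mathcal L_2(d)$ has real filtration at least $d$ in every case.

*Necessity.* Suppose $x$ lifts to $\tau_{\ge d}KO_2$. Its complexification then lifts to $\tau_{\ge d}KU_2$.

- For $d=8j$ and $d=8j+1$, this says $x\in F^{4j}$ and $x\in F^{4j+1}$ respectively.
- For $d=8j+2$, the map $\pi_dKO=\mathbb Z/2\to\pi_dKU=\mathbb Z$ is zero. So $\tau_{\ge d}KO_2\to\tau_{\ge d}KU_2$ lifts to $\tau_{\ge d+2}KU_2$, and $x\in F^{4j+2}$.
- For $d=8j+4$, the map $\pi_dKO\to\pi_dKU$ is multiplication by $2$. So the lift of $x$ to $R^d(BS_n)$ has image in $H^d(BS_n;\mathbb Z_2)$ divisible by $2$. Proposition 3.1(c) gives $x\in2F^{4j+2}+F^{4j+3}$. ∎

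**Remark 5.2.** By Proposition 3.1(a), the same proof gives Theorem A for $S_n\times S_{n'}$, with $\Xi_p^k$ replaced by $\sum_{i+j=k}\Xi_p^i\otimes\Xi_p^j$. This extends the product theorem of [GS] to every $d$.

## 6. Proof of Corollary B

Define $\chi^\circ(g)=\sum_h\pm\chi(h)$. Here $h$ runs over the products of subsets of the nontrivial cycles of $g$, and the sign is $-1$ to the number of cycles omitted. This transform is invertible.

It replaces each factor $1+\sum p^jz_j^{|c|/p}$ of $t_g$ by $\sum p^jz_j^{|c|/p}$. So if $\alpha$ has $m$ parts, then $\xi_\alpha^\circ$ is supported on permutations moving exactly $pm$ points, and its values do not depend on $n$.

Let $M_m^k$ be the span of these $\xi^\circ_\alpha$ with $|\alpha|\ge k$. Then $\chi-\chi(1)\in\Xi_p^k$ if and only if, for each $1\le m\le n/p$, the values of $\chi^\circ$ on $p$-elements moving $pm$ points form a vector in $M_m^k$.

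By the case $k=1$, this vector always lies in $M_m^1=M_m^m$. So only $m<k$ imposes a condition. For the lattices $\mathcal L_p(d)$, this forces $pm\le d$.

To compute $M_m^k$, take $n=pm$. The integer $n!$ multiplies every $\mathbb Z_p$-valued class function into $A(S_n)$, and it kills each $F^i/F^{i+1}$ with $i\ge1$. So $M_m^k$ contains all vectors divisible by $(n!)^k$, and is defined by finitely many congruences. Since $p^{\alpha_1}$ divides $\xi_\alpha$, Nakayama's lemma lets us discard all $\alpha$ with largest part $\alpha_1>k\nu_p(n!)$. This proves the first assertion.

For the explicit cases, start with $p=2$, where String means $k=4$ and Fivebrane means $k=5$.

**$m=1$.** We have $M_1^k=2^k\mathbb Z_2$.

**$m=2$.** On the cycle types $(2^2),(4)$, the generators are $(4^i,2^i)$ for $\alpha=(i,i)$, and $(2^{i+j+1},0)$ for distinct parts $i,j$.

**$m=3$.** On the types $(2^3),(4,2)$, the generators are $(8^i,4^i)$ for parts $i,i,i$, and $(3\cdot2^{2i+j},2^{i+j})$ for parts $i,i,j$ with $i\neq j$. For three distinct parts they are $(6\cdot2^{|\alpha|},0)$.

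These give the following bases.

| | $M_m^m$ | $M_m^4$ | $M_m^5$ |
|---|---|---|---|
| $m=2$ | $(4,2),(8,0)$ | $(16,4),(32,0)$ | $(64,0),(0,8)$ |
| $m=3$ | $(8,4),(16,0)$ | $(16,0),(0,8)$ | $(32,0),(0,8)$ |

Inside $M_2^2$, the lattice $M_2^4$ is cut out by $\chi^\circ(2^2)\equiv4\chi^\circ(4)\pmod{32}$. Inside $M_3^3$, the lattice $M_3^k$ is cut out by $2^k\mid\chi^\circ(2^3)$ for $k=4,5$.

**$m=4$, $k=5$.** The quotient $M_4^4/M_4^5$ is generated by $\xi^\circ_{1111}$. On the types $(2^4),(4,2^2),(4^2),(8)$, this vector is $(16,8,4,2)$. We have
$$8(16,8,4,2)=4(256,64,16,4)-2(384,48,16,0)-5(128,32,0,0)+(512,64,0,0).$$
The vectors on the right are $\xi^\circ_\alpha$ for $\alpha=2222,\ 2211,\ 2111,\ 2221$. So the quotient has order at most $8$. Every generator other than $\xi^\circ_{1111}$ has first coordinate divisible by $128$. Hence the condition is $128\mid\chi^\circ(2^4)$.

**Odd $p$.** For $m<p$ there is only one cycle type, and $M_m^k=p^k\mathbb Z_p$ when $m\le k$. String requires $k=2$ at $p=3$. Fivebrane requires $k=3$ at $p=3$ and $k=2$ at $p=5$. Larger primes impose no condition.

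Finally, for $m$ cycles of length $c$, substitute $\chi^\circ(c^m)=-\sum_{i\ge1}(-1)^{m-i}\binom miD(c^i)$. This gives the stated lists. ∎

For $d=4$ the same computation gives $8\mid D(2)$ and $8\mid D(2^2)$, which is the criterion of [GS].

## 7. Irreducible representations

Let $k_p$ be the supremum of the $k$ with $\chi-\chi(1)\in\Xi_p^k$. Always $k_p\ge1$. By Theorem A, $\kappa(V)=\min_p\kappa_p$, where
$$\kappa_p=2(p-1)k_p\quad(p\text{ odd}),\qquad 2k_2-2\le\kappa_2\le2k_2.\tag{7.1}$$

**Proposition 7.1.** *For a nontrivial irreducible representation of $S_n$ of dimension $f$,*
$$k_p\ge\nu_p(f)-(1+\log_pn)^2\quad\text{for all }p,\qquad k_2\le\nu_2(f)+2\log_2n.$$

*Proof.* We use the integrality of the central characters $\omega_C=|C|\chi(C)/f$. It shows that $\binom n2D(2)/f$ is a positive integer, at most $n^2$. Since $2^{k_2}\mid D(2)$, the upper bound follows.

For the lower bound, consider a cycle type $a$ with $a_r$ cycles of length $p^r$, for $r\geq0$. Put $B_a=\prod_rh_{a_r}[P_r]$. Then
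$$\Bigl(\prod_ra_r!\Bigr)B_a=\prod_rP_r^{a_r}+(\text{an integer combination of monomials with fewer factors}).\tag{7.2}$$
In particular, $B_a$ has value $p^{\sum ra_r}$ on type $a$. It vanishes on the other types with at least as many cycles.

The $B_a$ form a $\mathbb Z_p$-basis of $A(S_n)$. To see this, take $x\in A(S_n)$, and let $a$ be a type in its support with the most cycles. The average of $x$ over a Sylow $p$-subgroup of $\prod_r (S_{p^r})^{a_r}$ is $x(a)(1-1/p)^{\sum ra_r}$, and it lies in $\mathbb Z_p$. So we can remove $a$ from the support by subtracting a $\mathbb Z_p$-multiple of $B_a$, and continue.

Write $\chi=\sum c_aB_a$. The coefficients of $\chi$ in the power sum basis are $f\omega_C/n!$. Inverting (7.2) gives
$$c_a\in \frac{f\prod_r a_r!}{n!}\,\mathbb Z_p.$$

Put $w_r=(p^r-1)/(p-1)$, $w(a)=\sum a_rw_r$ and $b=\lfloor\log_pn\rfloor$. Let $s$ denote the base-$p$ digit sum, so that $s(a_r)\le(p-1)(b+1-r)$ for $r\le b$. Legendre's formula gives
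$$\nu_p(c_a)+w(a)\ge\nu_p(f)+\frac{s(n)-\sum_rs(a_r)}{p-1}\ge\nu_p(f)-\binom{b+2}2.$$

By Lemma 4.2(b), $p^iP_r\in\Gamma^{w_r+i}$ for $r\ge1$. So $B_a\in\Gamma^{w(a)}$. Newton's identity $mh_m=\sum_lP_lh_{m-p^l}$ also gives $p^im\,h_m[P_r]\in\Gamma^{mw_r+i}$ for $m,r\geq 1$. Since $\nu_p(m)\le b$ for $1\le m\le n$, we get
$$c_aB_a\in\Gamma^{w(a)+\nu_p(c_a)-b}$$
for every type $a$ other than the identity. These terms sum to $\chi-f$. The bound follows because $\binom{b+2}2+b\le(b+1)^2$. ∎

*Proof of Theorem C.* Let $c_t$ be the size of the $t$-core of $\lambda$, and let $f=\dim V_\lambda$. Exactly $(n-c_t)/t$ hook lengths are divisible by $t$. The hook formula therefore gives
$$\nu_p(f)=\sum_{i\ge1}\lfloor c_{p^i}/p^i\rfloor.\tag{7.3}$$

For fixed $t$, the variable $c_t/\sqrt n$ converges in distribution [LP; AS]. We also need estimates that are uniform in $t$, which we obtain by Fristedt's conditioning method.

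*Uniform estimates.* Put $\beta=\pi/\sqrt{6n}$ and $T=\lfloor\sqrt{n/\log n}\rfloor$. Give the set of all partitions the probability measure proportional to $e^{-\beta|\lambda|}$. By the Hardy–Ramanujan formula, $|\lambda|=n$ has probability of order $n^{-3/4}$. So a union of $n$ events, each of probability $O(n^{-3})$, remains negligible after conditioning on $|\lambda|=n$.

Under this measure the core and quotient are independent. The generating function of $t$-cores is $\prod_j(1-x^{tj})^t/(1-x^j)$. Logarithmic differentiation gives
$$\log\mathbb E\,e^{\theta\beta c_t}=\int_{(1-\theta)\beta}^{\beta}\frac{\Phi(u)-\Phi(tu)}{u^2}\,du,\qquad \Phi(u)=\sum_{m\ge1}\Bigl(\frac u{2\sinh(mu/2)}\Bigr)^2.\tag{7.4}$$

The function $\Phi$ is decreasing. The transformation law of the Dedekind eta function gives $\Phi(u)=\pi^2/6-u/2+O(u^2)$ as $u\to0$. So for $2\le t\le T$ and $-1\le\theta\le\frac12$, the quantity (7.4) equals
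$$-\tfrac{t-1}2\log(1-\theta)+O\bigl(t|\theta|/\sqrt{\log n}\bigr).$$

Fix $\varepsilon>0$, and apply Markov's inequality with a small fixed $\theta$ of each sign. For a uniform partition of $n$ we obtain, with probability tending to $1$,
$$|\beta c_t-t/2|\le\varepsilon t+C_\varepsilon\log n\qquad(2\le t\le T).\tag{7.5}$$

Since $\Phi$ is decreasing, $\mathbb E\,e^{-\beta c_t}$ decreases with $t$. For $t\ge T$ it is thus at most $2^{-(1/2-o(1))T}$. So, again with probability tending to $1$,
$$\beta c_t\ge T/4\qquad(T\le t\le n).\tag{7.6}$$

*The prime $2$.* Fix a large constant $t_0$, and split (7.3) according to $t=2^i$.

- The terms with $t<t_0$ contribute $o(\sqrt n\log n)$ in probability, by [LP; AS].
- The terms with $t>T$ contribute at most $2n/T=o(\sqrt n\log n)$.
- There are $(\frac12+o(1))\log_2n$ remaining terms. By (7.5), replacing each by $1/(2\beta)$ makes a total error $O\bigl((\varepsilon+C_\varepsilon/t_0)\beta^{-1}\log n\bigr)$.

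Choosing $\varepsilon$ small and then $t_0$ large shows that
$$\frac{\beta\,\nu_2(f)}{\log n}\longrightarrow\frac1{4\log2}=0.360\ldots\quad\text{in probability.}\tag{7.7}$$

*Odd primes.* Assume (7.5) with $\varepsilon=1/20$, and (7.6). We claim that for large $n$ and all odd $p$,
$$\beta(p-1)k_p\ge0.4\log n.$$

- Suppose $p\le\log^2n$. The interval $[\log^2n,T]$ contains at least $(\frac12-o(1))\log_pn$ powers $t$ of $p$, uniformly in $p$. Each has $\beta c_t/t\ge0.45-o(1)$. The claim follows from (7.3) and Proposition 7.1, because $0.225\,(p-1)/\log p\ge0.45/\log3>0.409$.
- Suppose $\log^2n<p\le\sqrt n\log n$. Then $\beta c_p\ge\min(p,T)/4$. Also $(p-1)k_p\ge\frac23c_p-O(p\log^2n)$, by (7.3) and Proposition 7.1. So $\beta(p-1)k_p\ge(\frac16-o(1))\min(p,T)$, which suffices.
- Suppose $p>\sqrt n\log n$. Then $k_p\ge1$ suffices.

By (7.7) and Proposition 7.1, the minimum $\kappa=\min_p\kappa_p$ is therefore attained at $p=2$ with probability tending to $1$. Now (7.1) and Proposition 7.1 give $\kappa(V_\lambda)=2\nu_2(f)+O(\log^2n)$, and (7.7) gives the stated limit. ∎
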